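\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\im}{{\sf i}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ts}{\textstyle}

\title{Phase-only compressive sensing\\ with partial Fourier measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a sparse signal from the phases of a few randomly chosen Fourier coefficients. We prove that $O(s\log n)$ such phases suffice for basis pursuit to recover exactly, with high probability, the direction of an $s$-sparse signal of length $n$. This is the order obtained by Cand\`es, Romberg and Tao when the moduli are observed too. The support is uniformly random, $s$ may be as large as $n/\mathrm{polylog}(n)$, and the nonzero values are arbitrary provided that none carries more than a $1/\mathrm{polylog}(n)$ fraction of the energy. With $O(s\log^3n)$ phases, the recovery is also stable and robust. The Fourier case, left open by Jacques and Feuillen, differs from the Gaussian one: we show that the linearized sensing matrix fails the restricted isometry property, and that some supports require of the order of $s^2$ phases. Our proof establishes instead a null space property relative to the support of the signal, for an operator that itself depends on this support.
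\end{abstract}

\section{Introduction}

In the early 1980s, Hayes, Lim and Oppenheim~\cite{HLO,OL} showed that most finite signals are determined, up to a positive factor, by the phase of their Fourier transform. Their reconstruction uses about as many phases as the signal has entries. Twenty-five years later, Cand\`es, Romberg and Tao~\cite{CRT} showed that an $s$-sparse signal of length $n$ is recovered by $\ell_1$-minimization from $O(s\log n)$ random Fourier coefficients. The first result discards the moduli, and the second discards most frequencies. Can one discard both?

Phase-only compressive sensing (PO-CS) addresses this question for a general complex sensing matrix. Boufounos~\cite{Bou} noticed that the observed phases impose linear constraints on the signal, and observed exact recovery numerically. Jacques and Feuillen~\cite{JF} proved it for complex Gaussian matrices, by showing that the matrix of these constraints has the restricted isometry property (RIP). The Gaussian theory now includes uniform recovery~\cite{CN}, uniform instance optimality~\cite{CNS} and the exact phase transition~\cite{CLM}. The applications that motivate the model, such as radar and magnetic resonance imaging, measure Fourier coefficients, and the extension to partial Fourier matrices was singled out in~\cite{JF} as a critical open question. To our knowledge, no exact recovery guarantee was available for them.

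This work makes two contributions. First, we show that the Gaussian statements do not carry over as they stand. For Fourier measurements the linearized matrix fails the RIP, uniform recovery is impossible, and certain sparse signals with different Fourier phases cannot be told apart from $o(s^2)$ random ones.

Second, we prove that the convex program of~\cite{JF} nevertheless recovers sparse signals exactly from $O(s\log n)$ random Fourier phases, for all but a vanishing fraction of the placements of their nonzero entries (Thm~\ref{thm:exact}). The values of these entries are deterministic. They may be real or complex, may all be positive, and may have any dynamic range. We only ask that no entry dominate and that $s\le n/\mathrm{polylog}(n)$. The result holds in any fixed dimension, and extends to noisy phases and compressible signals at the cost of two logarithms (Thm~\ref{thm:robust}).

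Random supports are a classical model in linear compressive sensing~\cite{Tro}, and a null space property on random supports was recently obtained for subsampled unitary matrices~\cite{CZ}. In these works the matrix is independent of the support. Here it is built from the phases, so that it is a discontinuous function of the support. This dependence is the main difficulty.

Regarding the tools, we first prove a null space property when all the phases are known (Thm~\ref{thm:nsp}). It combines decoupling, a lemma of Rudelson and Vershynin~\cite{RV}, and the symmetrization and contraction argument that Adamczak~\cite{Ada} used in dictionary learning. The normalization constraint is handled by a discrete form of Gaussian integration by parts. We then reduce the number of phases with the golfing scheme of Gross~\cite{Gro}, including its repetition of failed steps; see also~\cite{CP}.

The paper is organized as follows. Sec.~\ref{sec:prelim} recalls the results that we use and defines the signal model. Sec.~\ref{sec:po} presents the obstructions and the exact recovery theorem, and Sec.~\ref{sec:robust} its robust version. The proofs of the main results are gathered in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:concl} lists open questions.

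\paragraph*{Notations and conventions:} Signals are indexed by $G=\bb Z_{n_1}\times\dots\times\bb Z_{n_d}$, with $n=|G|\ge3$ and $L:=\log n$. The constants $C,c>0$ depend only on $d$ and may change from line to line. For $t,\omega\in G$, let $\chi_t(\omega)=\exp(-2\pi\im\sum_l t_l\omega_l/n_l)$. We write $\int\varphi=n^{-1}\sum_\omega\varphi(\omega)$, and the norms $\|\varphi\|_{L^p}$ refer to this average. The Fourier transform and its inverse are $\hat u=\sum_tu(t)\chi_t$ and $\varphi^\vee(t)=\int\varphi\bar\chi_t$, so that $\|\hat u\|_{L^2}=\|u\|_2$. We regard $\bb C^G$ as a \emph{real} space with $\scp uv=\Re(u^*v)$. The vector $u_S$ equals $u$ on $S$ and $0$ elsewhere, $\one_t$ is the unit spike at $t$, $\odot$ is the entrywise product, and $[k]=\{1,\dots,k\}$. Finally, $\sign w=w/|w|$ and $\sign0=0$.

\section{Preliminaries}
\label{sec:prelim}

Given frequencies $\omega_1,\dots,\omega_m\in G$, the partial Fourier matrix is defined by
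\[
Au=m^{-1/2}\big(\hat u(\omega_1),\dots,\hat u(\omega_m)\big).
\]
We call it \emph{random} if the $\omega_i$ are independent, uniform on $G$, and independent of the signal.

A matrix $B$ has the RIP of order $r$ with constant $\delta<1$ if $|\|Bu\|_2^2-\|u\|_2^2|\le\delta\|u\|_2^2$ for all $r$-sparse $u$. The RIP of order $2s$ with a small constant ensures that $\ell_1$-minimization recovers all $s$-sparse signals. For signals supported on one set $S$, the weaker \emph{null space property} suffices: $\|v_S\|_1<\|v_{S^c}\|_1$ for all nonzero $v\in\ker B$~\cite[Ch.~4]{FR}.

We use two results from this theory.

\begin{theorem}[{\cite[Lemma 3.5]{RV}, for the Fourier vectors}]
\label{thm:RV}
Let $\Gamma_r(\varphi)$ be the supremum of $|\int\varphi\,\hat u\,\ol{\hat v}|$ over unit vectors $u,v$ supported on a common set of size at most $r$. If the $\epsilon(\omega)$ are independent random signs, then $\bb E\,\Gamma_r(\epsilon)\le CL^2\sqrt{r/n}$.
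\end{theorem}

\begin{theorem}[{\cite[Thm 1.1]{BDJR}, at a fixed accuracy}]
\label{thm:BDJR}
Let $\phi_1,\dots,\phi_m$ be independent copies of a random vector $\phi\in\bb C^D$ with $\|\phi\|_\infty\le1$. Let $r\ge2$ and $\cl T=\{u:\|u\|_1\le\sqrt r,\ \bb E|\phi^*u|^2\le1\}$. If $m\ge Cr\log^2(r)\log(eD)$, then, with probability at least $1-2e^{-cm/r}$,
\[
\ts\sup_{u\in\cl T}\big|\frac1m\sum_i|\phi_i^*u|^2-\bb E|\phi^*u|^2\big|\le\frac12.
\]
\end{theorem}

Our signal model is the following. The constant $C_0=C_0(d)$ is fixed in the proofs.

\begin{definition}
\label{def:model}
Let $a\in\bb C^k$ be a deterministic vector with $|a_1|\ge\dots\ge|a_k|>0$ and
\begin{equation}
\label{eq:model}
\|a\|_\infty\le L^{-C_0}\|a\|_2,\qquad k\le L^{-C_0}n.
\end{equation}
A \emph{scattered signal with $k$ spikes} is $x=\sum_ja_j\one_{t'_j}$, where $(t'_1,\dots,t'_k)$ is uniformly distributed among the $k$-tuples of distinct points of $G$.
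\end{definition}

Note that \eqref{eq:model} forces $k\ge L^{2C_0}$. By increasing $C_0$, we may also assume that $n$ exceeds any given constant.

\section{Phase-only Fourier Sensing}
\label{sec:po}

We observe $z=\sign(Ax)\in\bb C^m$. Following~\cite{Bou,JF}, we define the real-linear map
\[
A_zu:=\big(m^{-1/2}\Re(z^*Au),\ \Im(\bar z\odot Au)\big)\in\bb R^{m+1}.
\]
Its last $m$ rows express consistency with the phases, and its first row fixes the scale.\footnote{The matrix of \cite{JF} has another constant in its first row, and one more row, which is a linear combination of the others.} If $Ax\ne0$, the rescaled signal $x^\star:=\sqrt m\,x/\|Ax\|_1$ satisfies $A_zx^\star=e_1:=(1,0,\dots,0)$. We estimate it by basis pursuit,
\begin{equation}
\label{eq:BP}
\min_{u\in\bb C^G}\|u\|_1\quad\text{s.t.}\quad\|A_zu-e_1\|_2\le\varepsilon. \tag{BP}
\end{equation}

The question raised in~\cite{JF} is whether $A_z$ has the RIP. The answer is negative, because of a classical ambiguity~\cite{HLO}: symmetric filters preserve the Fourier phase modulo $\pi$.

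\begin{proposition}
\label{prop:noRIP}
Let the frequencies be arbitrary, let $x$ be $s$-sparse with $Ax\neq0$, and let $w(\omega)$ be the fraction of $\|Ax\|_1$ carried by the rows of frequency $\omega$. If a multiple of $A_z$ has the RIP of order $2s$ with constant $\delta$, then $\max_\omega w(\omega)\ge\frac{1-\delta}{2(1+\delta)}$.
\end{proposition}
\begin{proof}
The $2s$-sparse vector $u_t=x(\cdot-t)+x(\cdot+t)$ has $\hat u_t=2(\Re\chi_t)\hat x$. Hence $A_zu_t=c_tA_zx$ with $c_t=2\sum_\omega w(\omega)\Re\chi_t(\omega)$, and the RIP gives $(1-\delta)\|u_t\|_2^2\le(1+\delta)c_t^2\|x\|_2^2$. We average over $t$. The mean of $\|u_t\|_2^2$ is at least $2\|x\|_2^2$, and that of $c_t^2$ is $2\sum_\omega w(\omega)(w(\omega)+w(-\omega))\le4\max w$.
\end{proof}

Thus the RIP can hold only in the degenerate case where one frequency carries a fixed fraction of $\|Ax\|_1$. Moreover, $x$ and $x+u_t/4$ have the same phase at every frequency, which rules out uniform recovery. Our main result is that \eqref{eq:BP} succeeds all the same.

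\begin{theorem}[Exact recovery from random Fourier phases]
\label{thm:exact}
Let $x$ be a scattered signal with $s$ spikes, and let $A$ be a random partial Fourier matrix with
\[
m\ge Cs\log n.
\]
With probability at least $1-n^{-2}$, we have $Ax\ne0$ and $x^\star$ is the unique solution of \eqref{eq:BP} with $z=\sign(Ax)$ and $\varepsilon=0$.
\end{theorem}

If $x$ is real, one may restrict \eqref{eq:BP} to real vectors, which gives a linear program with the same solution. The theorem also applies to any \emph{fixed} signal whose nonzero entries satisfy \eqref{eq:model}, if the columns of $A$ are randomly permuted.

\begin{remark}
\label{rem:comb}
In contrast with~\cite{CRT}, some supports must be excluded, even if the support is known. Let $G=\bb Z_n$ with $n=rq(q+1)$ and $r\ge3$, and let $\lambda_q$ be the uniform probability vector on the subgroup of order $q$. For $c\in[1,2]$, the signal $x_c=\lambda_q(\cdot-1)+c\lambda_{q+1}$ has $s=2q+1$ comparable positive entries, and
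\[
\hat x_c(\omega)=\chi_1(\omega)\,1_{\{q\mid\omega\}}+c\,1_{\{q+1\mid\omega\}}.
\]
The phase at $\omega=q(q+1)$ determines $c$. But the phase depends on $c$ only at multiples of $q(q+1)$. With probability at least $1-m/q^2$, all the $x_c$ thus give the same observations.
\end{remark}

The key to Thm~\ref{thm:exact} is a property of the complete Fourier phase. For $\|x\|_2=1$, set
\[
X:=\hat x,\quad\Theta:=\sign X,\quad Hu:=\Im(\bar\Theta\hat u),\quad g:=\Theta^\vee,\quad u^\perp:=u-\scp xu\,x.
\]
The last $m$ rows of $A_z$ sample the function $Hu$, and its first row is an empirical version of $\scp gu=\int\Re(\bar\Theta\hat u)$. Note that $Hx=0$ and $\scp gx=\|X\|_{L^1}$.

\begin{theorem}[Null space property of the Fourier phase]
\label{thm:nsp}
Let $x$ be a scattered signal with $k\ge s$ spikes and $\|x\|_2=1$. Let $S=\{t_1',\dots,t_s'\}$, and assume that $\Lambda:=\|x_S\|_1\ge\|x\|_1/2$. For a constant $\kappa=\kappa(d)$, define
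\[
\cl N(u):=\kappa\|Hu\|_{L^2}+\frac{\|u\|_1}{L\sqrt s},\qquad \|p\|_*:=\max\Big\{\|p\|_2,\ \frac{\sqrt s}{L^2}\|p\|_\infty\Big\}.
\]
With probability at least $1-n^{-3}$, we have $\scp gx\ge1/2$ and, for all $u\in\bb C^G$ and all $p$ supported on $S$,
\begin{align}
|\scp p{u^\perp}|&\le\|p\|_*\,\cl N(u),\label{eq:nsp-a}\\
\Lambda\,|\scp g{u^\perp}|&\le\sqrt s\,\cl N(u),\label{eq:nsp-b}\\
\Lambda\,\|u\|_2&\le L^C\big(\sqrt s\,\|Hu\|_{L^2}+\|u\|_1\big).\label{eq:nsp-c}
\end{align}
\end{theorem}

To see why this is a null space property, take $p=\sign(u^\perp)_S$ in \eqref{eq:nsp-a}, and bound $\Lambda|\scp xu|$ by means of \eqref{eq:nsp-b} and $\scp gx\scp xu=\scp gu-\scp g{u^\perp}$. This gives
\begin{equation}
\label{eq:l1nsp}
\|u_S\|_1\le C\sqrt s\,\big(\|Hu\|_{L^2}+|\scp gu|\big)+3\|u\|_1/L,\qquad\forall u\in\bb C^G.
\end{equation}

\section{Robust and Stable Signal Direction Estimation}
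\label{sec:robust}

We now let the signal have many more than $s$ spikes, and we corrupt the phases as in~\cite{JF}. Let $\sigma_s(x)$ denote the $\ell_1$-distance from $x$ to the set of $s$-sparse vectors.

\begin{theorem}
\label{thm:robust}
Let $x$ be a scattered signal with $k\ge s$ spikes and $\sigma_s(x)\le\|x\|_1/2$, and set $K:=L^C\sqrt s\,\|x\|_2/\|x\|_1$. Let $A$ be a random partial Fourier matrix with $m\ge Cs\log^3n$. With probability at least $1-n^{-2}$, we have $\frac12\le\|x^\star\|_2\le4$ and the following holds. For every $\tau\le1/K$, every $z=\sign(Ax)+\xi$ with $\|\xi\|_\infty\le\tau$, and every $\varepsilon\ge C\tau$, any solution $x^\sharp$ of \eqref{eq:BP} satisfies
\[
\|x^\sharp-x^\star\|_1\le4\sigma_s(x^\star)+C\sqrt s\,\varepsilon,\qquad
\|x^\sharp-x^\star\|_2\le K\Big(\frac{\sigma_s(x^\star)}{\sqrt s}+\varepsilon\Big).
\]
\end{theorem}

The first bound has the same form as in linear compressive sensing. In the second, $K$ is polylogarithmic when the $s$ largest entries are comparable.

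\begin{remark}
Robustness requires some bound on the largest entry. For $2t\ne0$, the signals $\one_0+\alpha\one_t$ and $\one_0-\alpha\one_{-t}$ are at distance $\sqrt2\alpha$, while their Fourier phases differ by $O(\alpha^2)$ as $\alpha\to0^+$.
\end{remark}

\section{Proofs}
\label{sec:proofs}

We work under the assumptions of Thm~\ref{thm:nsp}, so that $\|a\|_2=1$ and $\|a\|_1\le2\Lambda\le2\sqrt s$. The small parameter is
\[
\delta:=\|a\|_\infty+\sqrt{k/n}\le2L^{-C_0/2}.
\]
Since $1\le\|a\|_\infty\|a\|_1$, we have $1\le2\delta\Lambda$.

For nonnegative random quantities $F$ and $B$, which may depend on vectors $u,v,p$, we write $F\prec B$ if $F\le ZB$ \emph{for all values of these vectors}, where $(\bb EZ^q)^{1/q}\le(qL)^C$ for all $q\ge2$. We write $O_\prec(B)$ for a term whose modulus is $\prec B$. This relation is preserved by products, by averages with a common $B$, and by sums and maxima of at most $n^C$ terms. It may be proved conditionally. By Markov's inequality, $Z\le L^{C}$ with probability at least $1-n^{-5}$, for a larger $C$.

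The Burkholder--Rosenthal inequality~\cite[Thm 4.1]{Pin} implies that, for an adapted sequence of at most $n$ complex variables $D_j$ and deterministic $B$,
\begin{equation}
\label{eq:BR}
\ts\sum_j\bb E_{j-1}|D_j|^2\prec B^2\ \text{ and }\ \max_j|D_j|\prec B\quad\Longrightarrow\quad\big|\sum_j(D_j-\bb E_{j-1}D_j)\big|\prec B.
\end{equation}
We also use the decoupling identity
\begin{equation}
\label{eq:dec}
\ts\sum_{i\ne j}c_ic'_j=4\,\bb E_I\big(\sum_{i\in I}c_i\big)\big(\sum_{j\notin I}c_j'\big),
\end{equation}
where $I$ is a uniformly random set of indices.

\subsection{Auxiliary lemmata}

We first replace the positions by independent ones. Generate $t_1',\dots,t_k'$ in this order: spike $j$ draws independent uniform proposals and accepts the first one outside $\{t'_1,\dots,t'_{j-1}\}$. Let $t_1,\dots,t_k$ be the first proposals. Let $t_{k+1},\dots,t_N$ list the next $\lceil2L\rceil$ proposals, used or not, of each of the first $s$ spikes, and put $a_j=0$ for $j>k$. The $t_j$ are independent and uniform, and $N\le n$. We set
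\[
\ts\chi_j:=\chi_{t_j},\qquad Y_I:=\sum_{j\in I}a_j\chi_j,\qquad Y:=Y_{[N]},\qquad\cl R:=[s]\cup\{k+1,\dots,N\}.
\]

Let $\cl E$ be the event that every spike $j\le\sqrt n$ accepts its first proposal, and every spike $j\le s$ accepts one of its listed proposals. A union bound gives $\bb P(\cl E)\ge1/4$. The numbers of rejections are independent of the accepted positions, so \emph{$\cl E$ is independent of $x$}. Until the end of Sec.~\ref{sec:proof-nsp}, all bounds involving $x$ or $S$ are meant on $\cl E$. On this event, each $t\in S$ is an accepted proposal $t_{j(t)}$ with $j(t)\in\cl R$. Also, $t_1,\dots,t_s\in S$, because a rejected proposal is the position of an earlier spike.

At most $2^d$ frequencies satisfy $2\omega=0$, and we treat them separately. Let $\Pi$ be the indicator function of $\{2\omega\ne0\}$ and $\|\varphi\|_\Pi:=\|\Pi\varphi\|_{L^\infty}$. Then
\begin{equation}
\label{eq:Pi}
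\|((1-\Pi)\varphi)^\vee\|_\infty\le C\|\varphi\|_{L^\infty}/n,\qquad\|(1-\Pi)\varphi\|_{L^2}\le C\|\varphi\|_{L^\infty}/\sqrt n.
\end{equation}
The functions $\Pi\chi_j$ and $\Pi\chi_j^2$ are centered. By Hoeffding's inequality, for fixed $c\in\bb C^N$,
\begin{equation}
\label{eq:sup}
\ts\|\sum_jc_j\chi_j\|_\Pi+\|\sum_jc_j\chi_j^2\|_\Pi\prec\|c\|_2.
\end{equation}
Finally, let $\mu$ be the maximum of $|\{j:rt_j=t\}|$ over $t\in G$ and $r\in\{1,2,3\}$. Since $\bb P(\mu\ge l)\le3n\,3^{dl}/l!$, we have $\mu\prec1$ and $\bb P(\mu>L^2)\le n^{-5}$.

\begin{lemma}
\label{lem:couple}
Let $J_0=\{j\le s:t_j\ne t_j'\}$. Then $\|X-Y\|_\Pi\prec\Lambda/\sqrt n$, $\|a_{J_0}\|_1\prec\delta\Lambda$, and $|J_0|\prec\delta s$.
\end{lemma}
\begin{proof}
Given the past, spike $j$ rejects its first proposal with probability at most $j/n$. The last two bounds follow from \eqref{eq:BR}.

Fix $\omega\ne0$. On $\cl E$, $(X-Y)(\omega)$ is the sum over $\sqrt n<j\le k$ of $D_j=a_j(\chi_{t_j'}-\chi_{t_j})(\omega)$. Since $j|a_j|\le2\Lambda$, we have $|D_j|\le4\Lambda/\sqrt n$ and $\sum_j\bb E_{j-1}|D_j|^2\le4\sum_jj|a_j|^2/n\le16\Lambda^2/n$. Moreover,
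\[
\ts|\bb E_{j-1}D_j|=\frac{|a_j|}{n-j+1}\big|\sum_{i<j}\chi_{t_i'}(\omega)\big|\prec|a_j|/\sqrt n,
\]
by Hoeffding's inequality for sampling without replacement~\cite{Hoe}. We conclude with \eqref{eq:BR}.
\end{proof}

In particular, $\|X\|_\Pi\prec1$, $\|X-Y\|_\Pi\prec\delta$ and $\sqrt s\,\|X-Y\|_\Pi\prec\delta\Lambda$.

The next lemma bounds individual Fourier coefficients. Here and below, $\zeta$ is a circular complex Gaussian variable with $\bb E|\zeta|^2=1$, and $\partial,\bar\partial$ are the Wirtinger derivatives.

\begin{lemma}
\label{lem:coef}
Let $c\in\bb C^N$ be fixed and $V=\sum_jc_j\chi_j$.
\begin{itemize}
\item[(i)] If $\varphi$ is independent of $\{t_j:c_j\ne0\}$, then
\[
\|(\Pi\varphi V)^\vee\|_\infty\prec\|c\|_2\|\varphi\|_\Pi/\sqrt n+\|c\|_\infty\|(\Pi\varphi)^\vee\|_\infty,
\]
and the same holds with $\bar V$ in place of $V$.
\item[(ii)] Assume that $\|c\|_2\le2$ and $\|c\|_\infty\le2\delta$. If the partial derivatives of orders $1,2,3$ of a smooth $h:\bb C\to\bb C$ are bounded by $B(1+|w|)^3$, then
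\[
\big\|\big(\Pi\,[\,h(V)-\bb Eh(\|c\|_2\zeta)\,]\big)^\vee\big\|_\infty\prec B\delta.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $(\Pi\varphi V)^\vee(t)=\sum_jc_j(\Pi\varphi)^\vee(t-t_j)$. Given $\varphi$, the terms are independent and centered, with variances $|c_j|^2\|\Pi\varphi\|_{L^2}^2/n$. Apply \eqref{eq:BR}.

(ii) We use Lindeberg's method. Let $V_j=\sum_{i\le j}c_i\chi_i$ and $h^{(j)}(w)=\bb Eh(w+(\sum_{i>j}|c_i|^2)^{1/2}\zeta)$. Then $h(V)-\bb Eh(\|c\|_2\zeta)$ is the sum of the differences $h^{(j)}(V_j)-h^{(j-1)}(V_{j-1})$, and $h^{(j-1)}(w)=\bb Eh^{(j)}(w+c_j\zeta)$. Expand both terms at $V_{j-1}$. Since $|\chi_j|=1$, the terms in $\partial\bar\partial h^{(j)}$ cancel. On $\{2\omega\ne0\}$, by \eqref{eq:sup}, the difference is
\[
\big(c_j\chi_j\partial+\bar c_j\bar\chi_j\bar\partial+\tfrac12c_j^2\chi_j^2\partial^2+\tfrac12\bar c_j^2\bar\chi_j^2\bar\partial^2\big)h^{(j)}(V_{j-1})+O_\prec(B|c_j|^3).
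\]
The remainders sum to $O_\prec(B\delta)$. Multiply the main term by $\Pi$ and take its Fourier coefficient at $t$. This gives a martingale difference of size $\prec B\delta$. As in (i), its conditional variance is $\prec B^2(|c_j|^2/n+|c_j|^4)$. Apply \eqref{eq:BR}.
\end{proof}

The third lemma bounds the $\ell_1$-mass that a filtered vector puts on random points. Its proof follows~\cite{Ada}.

\begin{lemma}
\label{lem:rows}
Let $J\subset\cl R$, and let $\varphi,\psi$ be jointly independent of $(t_j)_{j\in J}$, with $\|\varphi\|_{L^2}+\|\psi\|_{L^2}\prec1$ and $\|\varphi^\vee\|_\infty+\|\psi^\vee\|_\infty\prec\delta$. Then $Tu:=(\varphi\hat u+\psi\ol{\hat u})^\vee$ satisfies
\[
\sum_{j\in J}|Tu(t_j)|\prec\frac{|J|}n\|Tu\|_1+\delta\|u\|_1.
\]
\end{lemma}
\begin{proof}
Condition on $\varphi,\psi$. The mean of $\sum_{j\in J}|\Re Tu(t_j)|$ is at most $|J|\|Tu\|_1/n$. Consider the supremum over $\|u\|_1\le1$ of the deviation from this mean. By symmetrization and contraction~\cite[Lemma 6.3, Thm 4.12]{LT}, its $q$-th moment is at most that of
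\[
\ts4\sup_{\|u\|_1\le1}\big|\sum_j\epsilon_jTu(t_j)\big|\le4\max_t\big|\sum_j\epsilon_j\varphi^\vee(t_j-t)\big|+4\max_t\big|\sum_j\epsilon_j\psi^\vee(t_j+t)\big|,
\]
with random signs $\epsilon_j$. By \eqref{eq:BR} and Parseval's identity, this is $\prec\sqrt{|J|/n}+\delta\prec\delta$. The imaginary part is treated in the same way.
\end{proof}

The last lemma is a restricted norm bound for a random convolution, in the spirit of~\cite{RRT}.

\begin{lemma}
\label{lem:conv}
Let $V=\sum_{j\in J}c_j\chi_j$ with $|c_j|\le1$, and let $\varphi$ be independent of $(t_j)_{j\in J}$. Then
\[
\ts\big|\int\Pi\varphi V\,\hat u\,\ol{\hat v}\big|\prec\|\varphi\|_\Pi\,\big(\|u\|_1\|v\|_2+\|u\|_2\|v\|_1\big).
\]
\end{lemma}
\begin{proof}
Condition on $\varphi$ and assume that $\|\varphi\|_\Pi=1$. We bound the moments of the seminorm $\Gamma_r(\Pi\varphi V)$. By symmetrization and Gaussian comparison~\cite[Ch.~4]{LT}, we may replace the $c_j$ by independent copies $\zeta_j$ of $\zeta$, at the cost of a constant. Grouping equal positions and using the contraction principle, we may then replace $\sum_j\zeta_j\chi_j$ by $\sqrt\mu\sum_{t\in G}\zeta_t\chi_t$.

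The values of $\sum_t\zeta_t\chi_t$ are independent copies of $\sqrt n\,\zeta$. They are symmetric and their maximum modulus is $\prec\sqrt n$. The contraction principle, Thm~\ref{thm:RV} and the Kahane--Khintchine inequality thus give $\Gamma_r(\Pi\varphi V)\prec\sqrt r$, simultaneously for all $r$.

Now sort the entries of $u$ by decreasing modulus, and let $u_i$ keep those with rank in $[2^i,2^{i+1})$. Then $\|u_i\|_2\le2^{-i/2}\|u\|_1$. Decompose $v$ likewise. For $i\ge l$, the pair $(u_i,v_l)$ contributes $\prec2^{i/2}\|u_i\|_2\|v_l\|_2\le\|u\|_1\|v\|_2$. The case $i<l$ is symmetric, and there are $O(L^2)$ pairs.
\end{proof}

\subsection{Proof of Thm~\ref{thm:nsp}}
\label{sec:proof-nsp}

For $I\subset[s]$, let $W_I:=\sum_{j\in I}(\sign a_j)\chi_j$, and let $W:=W_{[s]}$. We measure errors with
\[
Q(u):=\|u\|_1+\Lambda\|u\|_2+\sqrt s\,\|Hu\|_{L^2}.
\]
A \emph{dyadic block} is a nonempty set $b=[s]\cap[2^l,2^{l+1})$. As the $|a_j|$ decrease, each one satisfies
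\begin{equation}
\label{eq:block}
\sqrt{|b|}\,\|a_b\|_2\le2^l|a_{2^l}|\le\Lambda.
\end{equation}

\paragraph*{Step 1: phase-consistent vectors are spread.} We start from the identity
\[
\ts2\int\Pi\,\Im(\bar Y\hat u)\Im(\bar W\hat u)=\Re\int\Pi\,\big(\bar YW|\hat u|^2-YW\,\ol{\hat u}^{\,2}\big).
\]
Expand $\bar YW$ and $YW$ as double sums. The diagonal of $\bar YW$ equals $\Lambda$. It contributes $\Lambda\|u\|_2^2-O(\|u\|_1\|u\|_2)$, by \eqref{eq:Pi} and $\Lambda\le\sqrt n$. The diagonal of $YW$ contributes $O_\prec(\|u\|_2^2)$, by \eqref{eq:sup}. The off-diagonal parts contribute $O_\prec(\|u\|_1\|u\|_2)$, by \eqref{eq:dec} and Lemma~\ref{lem:conv}; note that $\ol{\hat u}$ is the transform of $\bar u(-\,\cdot)$.

On the left, $\|W\|_\Pi\prec\sqrt s$ and $|\Im(\bar Y\hat u)|\le|X||Hu|+|X-Y||\hat u|$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:couple} give
\begin{equation}
\label{eq:I}
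\Lambda\|u\|_2\prec\sqrt s\,\|Hu\|_{L^2}+\|u\|_1+\delta\Lambda\|u\|_2.
\end{equation}

\paragraph*{Step 2: the consistency equations on the support.} Define
\[
Mu:=\big(\Pi|X|^2\hat u-\Pi X^2\ol{\hat u}\big)^\vee=\big(2\im\,\Pi X|X|\,Hu\big)^\vee.
\]
We claim that, with $\gamma:=x^*u$,
\begin{equation}
\label{eq:II}
\big\|\big(Mu-u-(\gamma-2\bar\gamma)x\big)_S\big\|_1\prec\delta\,Q(u).
\end{equation}
Define $M_Y$ by the first formula with $Y$ in place of $X$, and let $\gamma_Y=\int\Pi\bar Y\hat u$. By Lemma~\ref{lem:couple} and \eqref{eq:Pi},
\begin{equation}
\label{eq:MY}
\sqrt s\,\|M_Yu-Mu\|_2\prec\delta\Lambda\|u\|_2,\quad\sqrt s\,\|M_Yu\|_2\prec Q(u),\quad|\gamma_Y-\gamma|\prec\delta\|u\|_2.
\end{equation}

Partition $\cl R$ into the dyadic blocks and the block $\{k+1,\dots,N\}$. There are $O(L)$ blocks, each with $|b|\prec s$ and $\sqrt{|b|}\|a_b\|_2\le\Lambda$. Fix one block $b$. For $I\subset b$, let $V_I=Y_{b^c}+2Y_I$, and let $T_Iu=(\varphi_I\hat u+\psi_I\ol{\hat u})^\vee$, where
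\[
\ts\varphi_I=\Pi\,\big(|V_I|^2-\|a_{b^c}\|_2^2-4\|a_I\|_2^2\big),\qquad\psi_I=-\Pi\,\big(V_I^2-2\sum_{i\in I}a_i^2\chi_i^2\big).
\]
Take $I$ uniformly at random among the subsets of $b$. For $j\in b$, expanding the squares gives
\[
\bb E_I[\varphi_I\mid j\notin I]=\Pi\big(|Y-a_j\chi_j|^2-1+|a_j|^2\big),\qquad\bb E_I[\psi_I\mid j\notin I]=-\Pi(Y-a_j\chi_j)^2.
\]
Consequently,
\begin{align}
M_Yu(t_j)={}&(\Pi\hat u)^\vee(t_j)+a_j(\gamma_Y-2\bar\gamma_Y)+\bb E_I[T_Iu(t_j)\mid j\notin I]\label{eq:loo}\\
&-2|a_j|^2(\Pi\hat u)^\vee(t_j)+\bar a_j(\Pi Y\hat u)^\vee(2t_j)+a_j^2(\Pi\ol{\hat u})^\vee(-t_j).\nonumber
\end{align}
By the Cauchy--Schwarz inequality and $\mu\prec1$, the moduli of the second line sum over $j\in b$ to $O_\prec(\|u\|_2)$, and $\|u\|_2\le2\delta Q(u)$. By \eqref{eq:Pi}, replacing $(\Pi\hat u)^\vee(t_j)$ by $u(t_j)$ in the first line costs $O_\prec(\delta\|u\|_1)$ in total.

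The moduli of the terms involving $T_I$ sum to at most $2\,\bb E_I\sum_{j\in b\setminus I}|T_Iu(t_j)|$. For fixed $I$, the operator $T_I$ is independent of $(t_j)_{j\in b\setminus I}$. It satisfies the hypotheses of Lemma~\ref{lem:rows}, by \eqref{eq:sup} and Lemma~\ref{lem:coef}(ii) applied to $|w|^2$ and $w^2$.

It remains to bound $\|T_Iu\|_1$. The point is that $T_Iu$ is close to $-u$ when $u$ is phase-consistent. Indeed, \eqref{eq:sup} gives $\|\varphi_I+1-|Y|^2\|_\Pi+\|\psi_I+Y^2\|_\Pi\prec\|a_b\|_2$, so that
\[
\|T_Iu\|_1\le\|(\Pi\hat u)^\vee\|_1+\sqrt n\,\|T_Iu+(\Pi\hat u)^\vee\|_2\prec\|u\|_1+\sqrt n\,\big(\|M_Yu\|_2+\|a_b\|_2\|u\|_2\big).
\]
Since $\sqrt{|b|/n}\prec\delta$, Lemma~\ref{lem:rows} and \eqref{eq:MY} yield $\sum_{j\in b\setminus I}|T_Iu(t_j)|\prec\delta Q(u)$. Summing over the blocks, we obtain
\[
\sum_{j\in\cl R}\big|M_Yu(t_j)-u(t_j)-a_j(\gamma_Y-2\bar\gamma_Y)\big|\prec\delta\,Q(u).
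\]
Keep only the indices $j(t)$, $t\in S$. We have $\sum_{t\in S}|a_{j(t)}-x(t)|=\|a_{J_0}\|_1\prec\delta\Lambda$. Together with \eqref{eq:MY}, this proves \eqref{eq:II}.

\paragraph*{Step 3: a moment bound without logarithms.} We claim that, for $p$ supported on $S$,
\begin{equation}
\label{eq:III}
\|\Pi X^2\hat p\|_{L^2}\le39\|p\|_2+O_\prec\big(\sqrt{\delta s}\,\|p\|_\infty\big).
\end{equation}
Replacing $X$ by $Y$ costs $O_\prec(\delta\|p\|_2)$. Write $\hat p=\sum_jp_j\chi_j$, with $p_{j(t)}=p(t)$ and the other $p_j$ equal to zero. In the triple sum $Y^2\hat p$, the terms with a repeated index add up to
\[
\ts\hat p\sum_ja_j^2\chi_j^2+2Y\sum_ja_jp_j\chi_j^2-2\sum_ja_j^2p_j\chi_j^3.
\]
After multiplication by $\Pi$, this has $L^2$-norm $\prec\delta\|p\|_2$, by \eqref{eq:sup} and $\mu\prec1$.

The other terms add up to $27\,\bb E[Y_{I_1}Y_{I_2}\widehat{p'}]$. Here each index is assigned independently and uniformly to $I_1$, $I_2$ or $I_3$, and $p'$ is the part of $p$ indexed by $I_3$. Fix the partition, let $I\in\{I_1,I_2\}$, and put $\varphi=\Pi(|Y_I|^4-2\|a_I\|_2^4)$. Then $\|\varphi\|_{L^\infty}\prec1$, and $\|\varphi^\vee\|_\infty\prec\delta$ by Lemma~\ref{lem:coef}(ii). Moreover,
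\[
\int\Pi|Y_I|^4|\widehat{p'}|^2\le2\|p\|_2^2+\|p\|_\infty\sum_{j\in I_3\cap\cl R}|(\varphi\widehat{p'})^\vee(t_j)|.
\]
By Lemma~\ref{lem:rows}, the last sum is $\prec s\|p\|_2/\sqrt n+\delta\|p\|_1\prec\delta s\|p\|_\infty$. Since $2|Y_{I_1}Y_{I_2}|^2\le|Y_{I_1}|^4+|Y_{I_2}|^4$ and $27\sqrt2<39$, averaging over the partition gives \eqref{eq:III}.

\paragraph*{Step 4: the normalization constraint.} Let $\theta:=\delta^{1/8}$ and
\[
f(w)=\frac w{\sqrt{|w|^2+\theta^2}},\quad h_1(w)=wf(w),\quad h_2(w)=w\ol{f(w)},\quad h_3(w)=\frac{\theta^2}{|w|^2+\theta^2}.
\]
For $1\le l\le3$, the derivatives of order $l$ of $h_1,h_2$ are $O(\theta^{1-l})$, and those of $f,h_3,h_3^2$ are $O(\theta^{-l})$. Since $\partial f$ is real,
\begin{equation}
\label{eq:stein}
\partial h_1-\bar\partial h_2=f+w\,\partial f-w\,\ol{\partial f}=f.
\end{equation}

We have $|\sign w-f(w)|\le h_3(w)$, $\bb Eh_3(\zeta)^2\le\theta^2$, and $|w|-\theta\le h_2(w)\le|w|$. Apply Lemma~\ref{lem:coef}(ii) at $t=0$ to $h_3^2$ and $h_2$, and use $\|X-Y\|_\Pi\prec\delta$. This gives
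\begin{equation}
\label{eq:smooth}
\|\Theta-\Pi f(Y)\|_{L^2}\prec\theta,\qquad\scp gx\ge\bb E|\zeta|-O_\prec(\theta)=\tfrac{\sqrt\pi}2-O_\prec(\theta).
\end{equation}

Cut each dyadic block greedily into pieces $b$ with $\|a_b\|_2\le\theta^2$. Since $\|a\|_\infty\le\theta^8$, there are $O(\theta^{-4}+L)$ pieces. By \eqref{eq:block} and the Cauchy--Schwarz inequality, $\sum_b\sqrt{|b|}\|a_b\|_2\prec\Lambda$ and $\sum_b\|a_b\|_2\prec\theta^{-2}\le2\theta^6\Lambda$.

Fix a piece $b$ and let $U=Y-Y_b$, which is independent of $(t_j)_{j\in b}$. By Taylor's formula, with all derivatives evaluated at $U$,
\begin{align*}
\bar W_bh_1(Y)-W_bh_2(Y)={}&\bar W_bh_1(U)-W_bh_2(U)\\
&+\bar W_b(Y_b\,\partial h_1+\bar Y_b\,\bar\partial h_1)-W_b(Y_b\,\partial h_2+\bar Y_b\,\bar\partial h_2)+O(|W_b||Y_b|^2/\theta).
\end{align*}
We multiply by $\Pi$, expand the products in the second line as double sums, and examine the terms.
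\begin{itemize}
\item \emph{Order zero.} We have $\bb Eh_1(\|a_{b^c}\|_2\zeta)=0$ and $c_b:=\bb Eh_2(\|a_{b^c}\|_2\zeta)\in[0,1]$. By parts (ii) and (i) of Lemma~\ref{lem:coef}, these terms equal $-c_b\Pi W_b$, up to a function whose Fourier coefficients are $O_\prec(\delta/\theta^2)$.
\item \emph{Order one, off the diagonal.} By \eqref{eq:dec} and two applications of Lemma~\ref{lem:coef}(i), first to the factor coming from $Y_b$, the Fourier coefficients are $O_\prec(\delta)$.
\item \emph{Order one, on the diagonal.} The diagonals of $\bar W_bY_b$ and $W_b\bar Y_b$ equal $\|a_b\|_1$. By \eqref{eq:stein}, they contribute $\|a_b\|_1\Pi f(U)=\|a_b\|_1(\Pi f(Y)+O_\prec(\theta))$. The other two diagonals contribute $O_\prec(\|a_b\|_2)$ pointwise, by \eqref{eq:sup}.
\item \emph{Remainder.} By \eqref{eq:sup}, it is $O_\prec(\theta\sqrt{|b|}\|a_b\|_2)$ pointwise.
\end{itemize}
Let $p_0:=\sum_bc_bW_b^\vee$, which is supported on $S$. Summing over the pieces and using \eqref{eq:Pi} and \eqref{eq:smooth}, we find
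\[
\Pi\big(\bar Wh_1(Y)-Wh_2(Y)\big)=\Lambda\Theta-\hat p_0+\hat r_1+\hat r_2,\qquad\|r_1\|_\infty\prec\theta,\quad\|r_2\|_2\prec\theta\Lambda.
\]
The left side equals $2\im\Pi Y\Im(\bar Wf(Y))$. Replacing its factor $Y$ by $X$ costs $O_\prec(\delta\Lambda)$ pointwise. It then becomes $\im\Theta\beta_0$, with the real function $\beta_0:=2\Pi|X|\Im(\bar Wf(Y))$. Since $\scp{(\im\Theta\beta_0)^\vee}u=\int\beta_0\,Hu$, we conclude that
\begin{equation}
\label{eq:IV}
\ts\big|\Lambda\scp gu-\int\beta_0\,Hu-\scp{p_0}u\big|\prec\theta\,Q(u).
\end{equation}

\paragraph*{Step 5: conclusion.} Outside a part of $\cl E$ of probability at most $n^{-4}$, we have $\mu\le L^2$, and all the factors $Z$ implicit in Lemma~\ref{lem:couple}, \eqref{eq:I}, \eqref{eq:II}, \eqref{eq:III}, \eqref{eq:smooth} and \eqref{eq:IV} are at most $L^C$. This $C$ does not depend on $C_0$. We choose $C_0$ so that $\theta$ is a sufficiently high negative power of $L$.

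Then \eqref{eq:smooth} gives $\scp gx\ge1/2$. The last term of \eqref{eq:I} is absorbed by the left side, which proves \eqref{eq:nsp-c}. Hence $Q(u)\le L^C(\sqrt s\|Hu\|_{L^2}+\|u\|_1)$. Also, \eqref{eq:III} gives $\|\Pi X^2\hat p\|_{L^2}\le40\|p\|_*$.

To prove \eqref{eq:nsp-a}, note that $u+(\gamma-2\bar\gamma)x=u^\perp+3\im(\Im\gamma)x$, and that
\[
\ts|\Im\gamma|=\big|\int|X|\,Hu\big|\le\|Hu\|_{L^2},\qquad|\scp p{Mu}|=2\big|\int\Pi|X|^2\,Hp\,Hu\big|\le80\|p\|_*\|Hu\|_{L^2}.
\]
Pairing \eqref{eq:II} with $p$ thus gives $|\scp p{u^\perp}|\le83\|p\|_*\|Hu\|_{L^2}+L^C\delta\|p\|_\infty Q(u)$. Since $\|p\|_\infty\le L^2\|p\|_*/\sqrt s$,
\begin{equation}
\label{eq:a-strong}
|\scp p{u^\perp}|\le\|p\|_*\Big(84\|Hu\|_{L^2}+\frac{\|u\|_1}{4L\sqrt s}\Big).
\end{equation}

To prove \eqref{eq:nsp-b}, let $\nu(t)=|\{j\le s:t_j=t\}|$. Then $\|\nu\|_\infty\le L^2$ and $\|\nu\|_2^2\le s+\mu|J_0|\le2s$. The vectors $p_0$ and $W^\vee$ are dominated entrywise by $\nu$, so their norms $\|\cdot\|_*$ are at most $\sqrt{2s}$. It follows that
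\[
\|\beta_0\|_{L^2}^2\le4\|\Pi X^2W\|_{L^2}\|W\|_{L^2}\le320s.
\]
Apply \eqref{eq:IV} to $u^\perp$, for which $Hu^\perp=Hu$ and $Q(u^\perp)\le3Q(u)$, and bound $\scp{p_0}{u^\perp}$ by \eqref{eq:a-strong}. This proves \eqref{eq:nsp-b}.

The conclusion of the theorem depends only on $x$, which is independent of $\cl E$. It therefore fails with probability at most $n^{-4}/\bb P(\cl E)\le n^{-3}$. \qed

\subsection{Proof of Thm~\ref{thm:exact}}

Here $k=s$, so $x$ is supported on $S$. We fix $x$ satisfying the conclusion of Thm~\ref{thm:nsp}, set $\eta=1/100$, and assume that $1/L\le\eta$. Let $\phi_\omega:=(\im\Theta(\omega)\bar\chi_t(\omega))_{t\in G}$, so that $Hu(\omega)=\scp{\phi_\omega}u$, $\|\phi_\omega\|_\infty\le1$ and $\scp{\phi_\omega}x=0$.

Call a vector $y$ \emph{$R$-controlled} if $\scp yx=0$ and $|\scp yu|\le R\,\cl N(u)$ for all $u$. By \eqref{eq:nsp-a} and \eqref{eq:nsp-b}, $p^\perp$ is $\|p\|_*$-controlled for $p$ supported on $S$, and $\Lambda g^\perp$ is $\sqrt s$-controlled.

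\begin{lemma}
\label{lem:golf}
Let $y$ be a fixed $R$-controlled vector, and draw at least $CsL$ independent uniform frequencies. With probability at least $1-n^{-5}$, every $v$ such that $Hv$ vanishes at these frequencies satisfies
\[
|\scp yv|\le R\,\Delta(v),\qquad\Delta(v):=n^{-2}\|v_S\|_2+4\eta\|v_{S^c}\|_1/\sqrt s.
\]
\end{lemma}
\begin{proof}
We first describe one attempt, with an integer parameter $1\le\lambda\le2L$. By the Hahn--Banach theorem, there is a real function $\beta$ with $\|\beta\|_{L^2}\le\kappa R$ and $\|y-\int\beta(\omega)\phi_\omega\|_\infty\le\eta R/\sqrt s$. Set $\beta$ to zero wherever $|\beta|>B:=\kappa^2R\sqrt s/\eta$. This changes $\beta$ by at most $\kappa^2R^2/B$ in $L^1$, so now
\[
\ts\|y-\int\beta(\omega)\phi_\omega\|_\infty\le2\eta R/\sqrt s.
\]
Let $w$ be the average of $\beta(\omega)\phi_\omega$ over $C_1s\lambda$ fresh frequencies. The attempt \emph{succeeds} if
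\[
\|w-\bb Ew\|_\infty\le\eta\frac L\lambda\frac R{\sqrt s}\qquad\text{and}\qquad\|(w-\bb Ew)_S\|_2\le\frac R{16}.
\]
Each coordinate of a summand is bounded by $B$ and has second moment at most $\kappa^2R^2$. Its restriction to $S$ has norm at most $\sqrt sB$ and second moment at most $s\kappa^2R^2$. By Bernstein's inequality, in its scalar and Hilbert space forms~\cite[Thm 3.4]{Pin}, the attempt fails with probability at most $4ne^{-cC_1L}+2e^{-cC_1\lambda}$. This is at most $e^{-2\lambda}$ for a large integer constant $C_1$.

After a success, $y':=(y-w)_S$ is orthogonal to $x$ and $\|y'\|_*\le R/8$. Thus $y'$ is $(R/8)$-controlled. Moreover, $\|(y-w)_{S^c}\|_\infty\le\eta(2+L/\lambda)R/\sqrt s$.

We run rounds $i=0,\dots,\lceil L\rceil-1$. Round $i$ repeats attempts with $\lambda_i=\lceil2^{-i}L\rceil$ until one succeeds, and then replaces $(y,R)$ by $(y',R/8)$. The sum $w_{\rm tot}$ of the successful averages satisfies, for the initial $y$ and $R$,
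\[
\|(y-w_{\rm tot})_S\|_2\le8^{-L}R\le\frac R{n^2},\qquad\|(y-w_{\rm tot})_{S^c}\|_\infty\le\frac{\eta R}{\sqrt s}\sum_{i\ge0}\frac{2+2^i}{8^i}\le\frac{4\eta R}{\sqrt s}.
\]
If $Hv$ vanishes at the frequencies used, then $\scp{w_{\rm tot}}v=0$, and the stated bound follows.

It remains to count these frequencies. Let $G_i$ be the number of attempts in round $i$. Given the previous rounds, $\bb Ee^{\lambda_iG_i}\le\sum_{l\ge1}e^{\lambda_il-2\lambda_i(l-1)}\le e^{2\lambda_i}$. Since $\sum_i\lambda_i\le4L$, Markov's inequality gives $\sum_i\lambda_iG_i\le13L$ with probability at least $1-n^{-5}$. So $13C_1sL$ frequencies suffice.
\end{proof}

The first row of $A_z$ depends on all the frequencies, so we split them into two halves. Let $g_1,g_2$ be the averages of $(\Theta(\omega_i)\bar\chi_t(\omega_i))_{t\in G}$ over each half. By Hoeffding's inequality, with probability at least $1-n^{-4}$, we have $\|g_l-g\|_\infty\le\eta/\sqrt s$ for $l=1,2$. Then $\scp{g_l}x\ge1/3$, and $y_l:=\Lambda(g+(g_l-g)_S)^\perp$ is $2\sqrt s$-controlled.

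We apply Lemma~\ref{lem:golf} to each $y_l$, conditionally on $g_l$ and using the \emph{other} half of the frequencies. We also apply it to the $\sqrt s$-controlled vectors $p^\perp$, for $p=\sign x$ and for $p=\one_t$ and $p=\im\one_t$ with $t\in S$. Together with Thm~\ref{thm:nsp}, all these events hold with probability at least $1-n^{-2}$. On them, $Ax\ne0$ since $\scp{g_1}x>0$.

Let $A_zv=0$, $\alpha=\scp xv$ and $\Delta=\Delta(v)$. Then $Hv$ vanishes at all the $\omega_i$, and the bound for $y_l$ gives
\[
\Lambda\,\big|\scp{g_l}v-\alpha\scp{g_l}x\big|\le2\sqrt s\,\Delta+\eta\|v_{S^c}\|_1\le3\sqrt s\,\Delta.
\]
The first entry of $A_zv$ is a convex combination of $\scp{g_1}v$ and $\scp{g_2}v$. As it is zero, $\Lambda|\alpha|\le9\sqrt s\,\Delta$.

The bounds for the spikes give $|v(t)-\alpha x(t)|\le\sqrt{2s}\,\Delta$ on $S$, whence $\|v_S\|_2\le11s\Delta$. Inserting this in the definition of $\Delta$ shows that $\Delta\le5\eta\|v_{S^c}\|_1/\sqrt s$. Finally, the bound for $\sign x$ gives
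\[
|\scp{\sign x}v|\le\sqrt s\,\Delta+\Lambda|\alpha|\le10\sqrt s\,\Delta\le\tfrac12\|v_{S^c}\|_1.
\]
Therefore
\[
\|x^\star+v\|_1\ge\|x^\star\|_1+\scp{\sign x}v+\|v_{S^c}\|_1\ge\|x^\star\|_1+\tfrac12\|v_{S^c}\|_1.
\]
If $v_{S^c}=0$, then $\Delta=0$ and $v=0$. Thus $x^\star$ is the unique minimizer. \qed

\subsection{Proof of Thm~\ref{thm:robust}}

Normalize $\|x\|_2=1$, assume the conclusion of Thm~\ref{thm:nsp}, and let $z_0=\sign(Ax)$. Fix a small constant $\eta>0$. Apply Thm~\ref{thm:BDJR} with $r=2s/\eta^2$ to $\phi_\omega$, seen as a vector of $\bb R^{2n}$, and with $r=s$ to the Fourier vectors. By homogeneity, for all $u$,
\[
\|Hu\|_{L^2}\le2\|A_{z_0}u\|_2+\eta\|u\|_1/\sqrt s,\qquad\|Au\|_2\le2\big(\|u\|_2+\|u\|_1/\sqrt s\big).
\]
By Hoeffding's inequality, the first entry of $A_{z_0}u$ differs from $\scp gu$ by at most $\eta\|u\|_1/\sqrt s$, for all $u$. All these events hold together with probability at least $1-n^{-2}$.

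Taking $u=x$ gives $\frac14\le\|Ax\|_1/\sqrt m\le2$ and $\|Ax\|_2\le6$. Hence $\frac12\le\|x^\star\|_2\le4$ and $\|Ax^\star\|_2\le24$. We have $A_z=A_{z_0}+A_\xi$ and $\|A_\xi u\|_2\le\sqrt2\tau\|Au\|_2$, so $x^\star$ is feasible for \eqref{eq:BP} when $\varepsilon\ge34\tau$.

Since $\Lambda\ge\|x\|_1/2$, the bound \eqref{eq:nsp-c} implies, for a large enough exponent in $K$,
\begin{equation}
\label{eq:l2}
\|u\|_2+\|Au\|_2\le\frac KL\Big(\|A_{z_0}u\|_2+\frac{\|u\|_1}{\sqrt s}\Big).
\end{equation}
As $\tau K\le1$ and $n$ is large, it follows that $\|A_{z_0}u\|_2\le2\|A_zu\|_2+\eta\|u\|_1/\sqrt s$. For small $\eta$, \eqref{eq:l1nsp} then becomes
\[
\|u_S\|_1\le C\sqrt s\,\|A_zu\|_2+\tfrac14\|u\|_1,\qquad\forall u\in\bb C^G.
\]
Let $v=x^\sharp-x^\star$. Feasibility gives $\|A_zv\|_2\le2\varepsilon$, and minimality gives $\|v\|_1\le2\|v_S\|_1+2\sigma_s(x^\star)$. Hence $\|v\|_1\le4\sigma_s(x^\star)+C\sqrt s\,\varepsilon$. The $\ell_2$-bound follows from \eqref{eq:l2}. \qed

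\section{Conclusion and Perspectives}
\label{sec:concl}

We have shown that, for randomly placed spikes none of which dominates, the moduli of the Fourier coefficients can be dropped without changing the order $s\log n$ of the sampling theorem of~\cite{CRT}. The linearized matrix is not a restricted isometry, but its null vectors put little mass on the support of the signal, and basis pursuit needs no more.

Three questions remain open. First, we did not optimize the exponent $C_0$, and our theorems do not cover signals with fewer than $(\log n)^{2C_0}$ spikes. We expect that $\|a\|_\infty\le c\|a\|_2$ and $s\le cn/\log n$ suffice. Second, Remark~\ref{rem:comb} suggests that additive structure is what makes a support difficult, and a deterministic condition on the support would be useful. Third, one may ask whether the phase transition found in~\cite{CLM} for Gaussian matrices also governs Fourier measurements of scattered signals.

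\end{document}
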